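\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumerate,fullpage,mathrsfs}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\renewcommand{\ge}{\geqslant}
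\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\chr}{char}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{thmA}{Theorem A}

\begin{document}
\title{A rank two Euler system for GSp(4)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lemma--Eisenstein classes attached to a cohomological cuspidal automorphic representation of $\GSp_4$, for all conductors and all Tate twists in the geometric range, are contractions of a single integral Euler system of rank two. There is no condition on the slopes at $p$. If the representation is not a lift from a smaller group, the result holds for all but finitely many $p$.
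\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Loeffler, Skinner and Zerbes \cite{LSZ} constructed an Euler system for the four-dimensional Galois representations attached to $\GSp_4$, at primes $p$ of Siegel-ordinary reduction. In this paper we dispense with ordinarity, and we show that their classes come from an Euler system of rank two.

Let $\Pi$ be a non-endoscopic cuspidal automorphic representation of $\GSp_4/\QQ$, of weight $(k_1,k_2)$ with $k_1\ge k_2\ge 3$. Let $V$ be the dual of its $p$-adic Galois representation, and $T\subset V$ a stable lattice. The Lemma--Eisenstein classes of \cite{LSZ} exist for every $p$. In the cyclotomic tower they are compatible only up to a Hecke operator $U'(p)$, and ordinarity serves to invert this operator. If $\Pi$ has a refinement of non-critical slope, Rockwood \cite{Roc} obtains an Euler system with unbounded denominators; see \cite{LZ25} for the use of such systems.

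The conjectures of Perrin-Riou \cite{PR} predict more (see also \cite{LZ20}). The $(-1)$-eigenspace of complex conjugation on $V$ has dimension two. So there should be an integral Euler system of rank two, whatever the slopes, from which the geometric classes are obtained by contraction with local functionals at $p$. We prove this under the following hypothesis, where $w=k_1+k_2-3$.

\medskip\noindent
\textbf{(H)} \emph{$\Pi$ is unramified at $p$; we have $p>2w+2$; and the residual image of Galois contains a conjugate of $\Sp_4(\FF_p)$.}
\medskip

If $\Pi$ is neither an automorphic induction nor a symmetric cube lift, then (H) holds for all but finitely many $p$, by a theorem of Weiss \cite{Wei}.

Let $\kappa$ be the cyclotomic character. Consider characters $\eta=\nu\chi\kappa^q$, where $\nu$ is a Dirichlet character modulo $M$, $\chi$ has conductor $p^m$ with $m\ge0$, and $0\le q\le k_2-3$. For each of these there is a Lemma--Eisenstein class $z_M(\eta)\in H^1(\QQ,V(\eta^{-1}))$ (Definition \ref{def:LE}). The dual exponential map of $V(\eta^{-1})$ has one-dimensional target, and so it defines a functional $\exp^*_\eta$. We write $P_\ell$ for the Hecke polynomial of $\Pi$ at $\ell$, and $\sigma_\ell$ for the arithmetic Frobenius.

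\begin{thmA}
Assume \textup{(H)}, and fix test data as in \S\ref{sect:data}. There are elements
\[ \bz_M\in\bigcap\nolimits^2 H^1_{\Iw}\big(\QQ(\zeta_{Mp^\infty}),T\big), \]
for $M$ square-free and prime to a fixed finite set of primes, with the following properties.
\begin{enumerate}[(i)]
\item For $\ell\nmid M$ outside that set, $\cores(\bz_{\ell M})=P_\ell(\ell^{-1}\sigma_\ell^{-1})\,\bz_M$.
\item For every $M$ and every $\eta=\nu\chi\kappa^q$ as above,
\[ z_M(\eta)=(-2)^q\,q!\;p^{m(q+1)}\,\exp^*_\eta\ctr\,\bz_M(\eta). \]
\end{enumerate}
\end{thmA}

Here $\bigcap^2$ is the exterior bidual over the Iwasawa algebra, and $\ctr$ denotes contraction. At an ordinary prime, contracting $\bz$ with the Coleman map gives back the Euler system of \cite[Theorem 10.5.4]{LSZ} (Corollary \ref{cor:ord}). In \S\ref{sect:selmer} we deduce Selmer bounds like those of \cite[\S11]{LSZ}, without ordinarity. These include an integral divisibility in the main conjecture formulated without $p$-adic $L$-functions.

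The existence of some rank two Euler system is not the issue, since Burns and Sano \cite{BS} construct such systems from determinants of cohomology. Bullach and Burns \cite{BB} compare given Euler systems with these determinants. The content of Theorem A is that one bounded system accounts for the geometric classes at all the characters $\eta$ at once. The closest earlier results that we know are those of B\"uy\"ukboduk and Lei \cite{BL}, who construct a rank two system for certain non-ordinary symmetric squares, and the study of signed Beilinson--Flach classes in \cite{BLLV}.

The ideal statement would hold at every prime and would relate $\bz$ to critical $L$-values. We fall short of it in two ways. First, we need (H), while the ordinary construction in \cite{LSZ} has no condition on the image or on the size of $p$. Second, we prove no explicit reciprocity law. Thus our Selmer bounds, like those of \cite{LSZ}, assume that the classes are non-zero. This is known in some ordinary cases by \cite{LZ26}.

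\subsection*{Outline of the paper}

\subsubsection*{A generically ordinary family}
We place $\Pi$ in a Taylor--Wiles patched family of the same weight and of level prime to $p$. The Hecke operator $T(p)$ may be topologically nilpotent on this family. However, it is a unit at the generic points of the special fibre. There we can imitate the ordinary theory, and both the Lemma--Eisenstein classes and the dual exponentials are interpolated by bounded measures (\S\S\ref{sect:local}--\ref{sect:LE}). Dividing one measure by the other gives a rank two element $\bz'$. Its coefficients lie \emph{a priori} in a completed localisation of the patched module.

\subsubsection*{Removing the poles}
We also patch along a family of tame abelian twists, chosen so that the Selmer complexes degenerate only in codimension two (\S\ref{sect:patch}). The value of $\bz'$ at each ramified character of finite order then has no poles. A bounded power series with infinitely many zeros is zero, so $\bz'$ itself has no poles, and we can specialise it at $\Pi$ (\S\ref{sect:construct}).

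The choice of twists rests on a computation of Bockstein maps by commutators. This technique appears in the work of Xu \cite{Xu}, who credits it to Fan--Wan and to a preprint of OpenAI. Patching of Galois cohomology along ultrafilters is used in \cite{Swe} and \cite{LZ25}. Our use of Bessel models in \S\ref{sect:bessel} follows the multiplicity one arguments of \cite{LSZ,LZ24}.

\section{General notation}\label{sect:notation}

\begin{itemize}
\item We follow \cite{LSZ} for the groups $G=\GSp_4$ and $H=\GL_2\times_{\GL_1}\GL_2$, the varieties $Y_G(K)$, the sheaves $\mathscr D^{a,b}$ and the level groups. Numbered references are to the arXiv version. We put $(a,b)=(k_2-3,k_1-k_2)$, so that $w=2a+b+3$.

\item $\cO$ is the ring of integers of a sufficiently large finite extension $L/\Qp$, with uniformiser $\varpi$ and residue field $k$. We write $\rho$ and $\bar\rho$ for the Galois actions on $T$ and $\bar T=T/\varpi$. The Hodge--Tate weights of $V$ are $(h_0,h_1,h_2,h_3)=(0,a+1,a+b+2,w)$, where $\kappa$ has weight $1$. We write $G_F$ for the absolute Galois group of a field $F$, and $G_\Sigma$ for the Galois group of $\QQ$ with ramification restricted to $\Sigma\cup\{\infty\}$.

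\item Hypothesis (H) is assumed throughout; it implies $p\ge11$. By \cite[Theorem 1.1]{ADW}, the commutator subgroup of $\bar\rho(G_\QQ)$ is conjugate to $\Sp_4(k_0)$ for a subfield $k_0\subseteq k$. This group is perfect, so it is the image of both $G_{\QQ^{\rm ab}}$ and $G_{\QQ^{\rm sol}}$, where $\QQ^{\rm sol}$ is the maximal solvable extension. We fix $\tau\in G_{\QQ^{\rm sol}}$ with $\bar\rho(\tau)=-1$.

\item Put $\Gamma=\Gal(\QQ(\zeta_{p^\infty})/\QQ)$, $\Delta_M=\Gal(\QQ(\zeta_M)/\QQ)$ and $\Lambda_M=\cO[\Delta_M][[\Gamma]]$. A character $\eta$ of $\Delta_M\times\Gamma$ gives a specialisation $x\mapsto x(\eta)$ from Iwasawa cohomology to $H^1(\QQ,V(\eta^{-1}))$. We enlarge scalars to contain the values of $\eta$ when needed.

\item Since $\bar T$ is irreducible, the Iwasawa cohomology of $T$ over $\QQ(\zeta_{Mp^\infty})$ is computed by a complex $[P^1\xrightarrow{d}P^2]$ of finite projective $\Lambda_M$-modules, whose ranks differ by $2$. We have
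\[ \bigcap\nolimits^2H^1_{\Iw}=\ker\Big(\bigwedge\nolimits^2P^1\to P^2\otimes P^1\Big), \]
where the map is contraction with $d$. Indeed, both sides are reflexive and they agree in codimension one; compare \cite[Appendix A]{BS}. Corestriction and specialisation are induced by base change on $P^1$. Our convention is $y\ctr(x\wedge x')=y(x)x'-y(x')x$.

\item Let $\omega$ be a basis of $\Fil^0$ of the Fontaine--Laffaille module of $T$. The elements $\vartheta_M=\prod_{\ell\mid M}(-\zeta_\ell)$ form a trace-compatible system of normal integral bases. Let $\eta=\nu\chi\kappa^q$ with $0\le q\le a$. We regard a class $x\in H^1(\QQ,V(\eta^{-1}))$ as a class for $V(-q)$ over $\QQ(\zeta_{Mp^m})$, and we define $\exp^*_\eta$ by
\[ \exp^*(x)=\exp^*_\eta(x)\cdot\omega\otimes\sum_{\sigma\in\Gal(\QQ(\zeta_{Mp^m})/\QQ)}(\nu\chi)^{-1}(\sigma)\,\sigma(\vartheta_M\zeta_{p^m}). \]
\end{itemize}

\section{Preliminaries I: Local representation theory}\label{sect:bessel}

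\subsection{A generating series}
Let $\sigma$ be an irreducible unramified principal series of $G(\Qp)$, with spherical vector $v_0$. Let $U=U(p)$ be the Hecke operator on $\sigma^{K_{G,0}(p)}$. Put $t(x)=\diag(x,x,1,1)$, and let $A$ be the torus of matrices $\diag(x,y,x,y)$. Let $n(u)$ be the unipotent matrix with entry $u$ in positions $(1,3)$ and $(2,4)$. The unipotent radical $N_{\rm S}$ of the Siegel parabolic is the product of $\{n(u)\}$ and the upper unipotent subgroup $N_H$ of $H$. The torus $A$ commutes with $n(u)$.

\begin{lemma}\label{lem:bessel}
Let $\lambda(\diag(x,y,x,y))=\lambda_1(x)\lambda_2(y)$ be an unramified character of $A(\Qp)$. Let $\theta$ be a character of $\Qp^\times$ of conductor $p^m$, with $\theta(p)=1$. Let $\ff$ be a functional on $\sigma$ which is invariant under $N_H(\Qp)$, transforms under $A(\Qp)$ by $\lambda$, and satisfies $\ff(t(x)v)=|x|^2\theta(x)\ff(v)$. For $v\in\sigma^{K_{G,0}(p)}$ put
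\[ \ff^\circ(v)=\begin{cases}\ff(n(p^{-m})v)&\text{if }m\ge1,\\ \ff((1-p^{-1}U)v)&\text{if }m=0.\end{cases} \]
Then
\[ \sum_{j\ge0}\ff^\circ(U^jv_0)X^j=\frac{(1-p\lambda_1(p)X)(1-p\lambda_2(p)X)}{\det(1-XU)}\,\ff^\circ(v_0). \]
\end{lemma}

\begin{proof}
For $v\in\sigma$ put $f_v(u)=\ff(n(u)v)$. This function is invariant under multiplication of $u$ by an open subgroup of $\Zp^\times$. So, if $e_p$ is the standard additive character, the integral
\[ \mu(v)=\int_{p^{-j}\Zp}e_p(-u)f_v(u)\,du \]
is independent of $j\gg0$. It defines a $\lambda$-Bessel functional.

Suppose that $v$ is fixed by $K_{G,0}(p)$. Then $f_v$ is $\Zp$-periodic, and $f_v(xu)=\theta(x)f_v(u)$ for $x\in\Zp^\times$. If $m\ge1$, only the shell $|u|=p^m$ contributes to $\mu(v)$, which is therefore a non-zero Gauss sum times $f_v(p^{-m})$. If $m=0$, we have
\[ \mu(v)=f_v(0)-f_v(p^{-1}),\qquad \ff(Uv)=f_v(0)+(p-1)f_v(p^{-1}), \]
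so $\mu(v)=\frac p{p-1}\ff^\circ(v)$. In both cases $\ff^\circ$ is the restriction of a Bessel functional.

Bessel functionals are unique up to scalars \cite[Theorem 6.3.2]{RS}. For the one with $\mu(v_0)=1$, the formula follows from \cite[Propositions 3.5.5, 3.6.4 and 3.6.6(b)]{LSZ}.
\end{proof}

\section{Preliminaries II: Dual exponentials in crystalline families}\label{sect:local}

\subsection{The deformation ring}
Let $R_p$ be the ring of crystalline $\GSp_4$-valued liftings of $\bar\rho|_{G_{\Qp}}$ with the same Hodge--Tate weights and multiplier as $\rho$. As $p>2w+2$, it is the Fontaine--Laffaille lifting ring, and it is a power series ring over $\cO$ in $14$ variables \cite[\S5]{Boo}. The universal Fontaine--Laffaille module has a symplectic basis $d_0,\dots,d_3$, with $d_i\in\Fil^{-h_i}$, such that the vectors $p^{h_i}\varphi(d_i)$ are also a basis. Hence $\Phi_0=\varphi^{-1}$ preserves this module, and modulo $p$ its image is spanned by $d_0$. Let $\st_0$ be the trace of $\Phi_0$.

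\begin{lemma}\label{lem:trace}
We have $\st_0\notin\varpi R_p$.
\end{lemma}

\begin{proof}
Let $\mathsf A\in\GSp_4(R_p)$ be the matrix of the vectors $p^{h_i}\varphi(d_i)$. Then $\st_0\equiv(\mathsf A^{-1})_{00}\bmod p$. Multiply the residual matrix $\bar{\mathsf A}$ by the universal point $g$ of the formal group of $\Sp_4/k$. This gives a Fontaine--Laffaille deformation with the same multiplier. The function $g\mapsto((\bar{\mathsf A}g)^{-1})_{00}$ is non-zero, because the standard representation is irreducible.
\end{proof}

Fix an integer $f$ prime to $p$. Let $B=R_p[[\Zp\times\ZZ/f]]$, and let $\su\in B$ be the group element $(1,1)$. Let $\TT_p$ be the twist of the universal lifting by the unramified character sending arithmetic Frobenius to $\su$. We identify its Fontaine--Laffaille module $D$ with $\bigoplus Bd_i$, with $\Phi=\varphi^{-1}=\su\Phi_0$. Put $\st=\su\st_0$ and
\[ \sP(X)=\det(1-X\Phi)\equiv1-\st X\pmod p. \]

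Let $B'$ be the $p$-adic completion of $B[1/\st]$. By Hensel's lemma, $Z^4\sP(1/Z)$ has a unique unit root $\sa\in B'$. Let $\se(Z)\in B'[Z]$ be the cubic polynomial with $\se(\sa)=1$ for which $(Z-\sa)\se(Z)$ is a multiple of $Z^4\sP(1/Z)$. Modulo $p$ we have
\[ \sa\equiv\st,\qquad \se(Z)\equiv(Z/\st)^3,\qquad \se(\Phi)\equiv\Phi_0/\st_0. \]
So $\se(\Phi)$ is an idempotent, and its image is free with basis $\se(\Phi)d_0$. For $\eta=\chi\kappa^q$, with $\chi$ of conductor $p^m$, put
\[ \cE(\eta)=\sa^{-m}\quad\text{if }m\ge1,\qquad \cE(\eta)=\frac{1-p^q/\sa}{1-\sa/p^{q+1}}\quad\text{if }m=0. \]

\subsection{Interpolation of the dual exponential}
Let $\HH=H^1_{\Iw}(\Qp(\zeta_{p^\infty}),\TT_p)$.

\begin{proposition}\label{prop:local}
There are a $B[[\Gamma]]$-linear map $\tilde y:\HH\to B'[[\Gamma]]$ and, for each $\eta=\chi\kappa^q$ with $0\le q\le a$, an $\eta$-equivariant $B$-linear map $y_\eta:\HH\to B[\chi][1/p]$, with the following properties.
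\begin{enumerate}[(a)]
\item At each closed point of $\Spec B[1/p]$, the value $y_\eta(x)$ is $q!\,p^{m(q+1)}$ times the coordinate of $\exp^*(x(\eta))$ in the basis $d_0\otimes\sum_\sigma\chi^{-1}(\sigma)\zeta_{p^m}^\sigma$.
\item We have $\tilde y(x)(\eta)=\cE(\eta)\,y_\eta(x)$.
\item Let $B'[[\Gamma]]\to F$ be a map to a field of characteristic $p$, given on $\Gamma$ by a power of $\kappa\bmod p$. If the image of $\su$ is transcendental over the image of $R_p$, then the composite of $\tilde y$ with this map is non-zero.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the Wach module $\NN$ of $\TT_p$. It is free over $B[[\pi]]$, with $\NN/\pi\NN=D$. It has a basis $n_i$ lifting the $d_i$ such that the elements $(\varphi(\pi)/\pi)^{h_i}\varphi(n_i)$ are again a basis. For $\Zp$-lattices this is the construction of \cite{Wac} and \cite[\S V.2]{Ber04}. There the action of $\Gamma$ is uniquely determined by $\varphi$, so the construction commutes with coefficients, and we pass to the limit over the finite flat quotients of $B$. The operator $\psi$ preserves $\NN$, and it is $\su$ times an operator defined over $R_p$.

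By \cite[Theorem A.3]{Ber03}, applied at the dense set of points where $\sP(1)\ne0$, Fontaine's isomorphism identifies $\HH$ with $\NN^{\psi=1}$. The torsion subgroup of $\Gamma$ acts on the graded pieces of $\NN/\pi^{p-1}\NN$ by distinct characters. So there is a unique $\Gamma$-equivariant expansion
\[ n\equiv\sum_{j=0}^{p-2}c_j(n)\frac{\log(1+\pi)^j}{j!}\pmod{\pi^{p-1}}, \]
with $c_j(n)\in D$ and $c_0(n)=n\bmod\pi$.

For $x\in\HH$ put $x_{i,m}=\psi^m((1+\pi)^{-i}x)\in\NN$. For $0\le q\le p-2$ define
\begin{equation}\label{eq:mu}
\int_{i+p^m\Zp}z^q\,d\mu_x=\varphi^m\sum_{j=0}^q\binom qj\,i^{q-j}p^{mj}c_j(x_{i,m})\in D[1/p].
\end{equation}
At a closed point of $\Spec B[1/p]$, the element $x$ is a $D$-valued power series converging on the open unit disc. Then \eqref{eq:mu} gives the moments of the distribution whose Amice transform is $x$. The closed points are dense, so $\mu_x$ is additive and depends $\Gamma$-equivariantly on $x$. Moreover
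\begin{equation}\label{eq:units}
\int_{\Zp^\times}z^q\,d\mu_x=(1-p^q\varphi)c_q(x).
\end{equation}

We now use the formula of Cherbonnier--Colmez for $\exp^*$, in the form \cite[Theorem II.6]{Ber03}. At each closed point, and for $0\le q\le a$, it shows that the vector
\[ \Phi^m\int_{\Zp^\times}\chi(z)z^q\,d\mu_x\quad(m\ge1),\qquad\text{or}\qquad(1-p^{-1-q}\Phi)c_q(x)\quad(m=0), \]
is $d_0$ times the number described in (a). We define $y_\eta(x)$ to be its coefficient of $d_0$.

Define $\tilde y(x)$ by
\[ \tilde y(x)(i+p^m\Zp)\cdot\se(\Phi)d_0=\se(\Phi)\mu_x(i+p^m\Zp)=\sa^{-m}\se(\Phi)c_0(x_{i,m}). \]
This is a $B'$-valued measure on $\Zp^\times=\Gamma$. After applying $\se(\Phi)$, the terms of \eqref{eq:mu} with $j>0$ are divisible by $p^m$. Riemann sums therefore give
\begin{equation}\label{eq:riemann}
\tilde y(x)(\chi\kappa^q)\cdot\se(\Phi)d_0=\se(\Phi)\int_{\Zp^\times}\chi(z)z^q\,d\mu_x\qquad(0\le q\le p-2).
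\end{equation}
Together with \eqref{eq:units}, this proves (b).

For (c), let $\Gamma$ act through $\kappa^j$, with $0\le j\le p-2$. Write $\NN=\NN_1\oplus\NN_2$, where $\NN_1=\bigoplus_i\pi^{h_i}B[[\pi]]n_i$ and $\NN_2$ has $B$-basis $\{\pi^ln_i:l<h_i\}$. We have $\varphi(\pi^{h_i}n_i)\in\pi^{h_i}\NN$, and $\psi(\pi^l\varphi(n))=(-1)^ln$ for $0\le l\le p-1$. Hence $\NN_1\subseteq\psi(\pi^{p-1}\NN)$. Since $w<p-1$, the operator $\varphi$ is topologically nilpotent on $\pi^{p-1}\NN$, and $(1-\psi)\big(-\sum_{l\ge1}\varphi^ln\big)=n$ for $n$ in this submodule. It follows that $\NN_1\subseteq(1-\psi)\pi^{p-1}\NN$. So every $n$ with $(1-\psi)n\in\NN_1$ is congruent modulo $\pi^{p-1}$ to an element of $\HH$.

Let $\psi':\NN\to\NN_2$ be $\psi$ followed by the projection. Take
\[ n=\det(1-\psi'|_{\NN_2})\,\pi^jn_0+\operatorname{adj}(1-\psi'|_{\NN_2})\,\psi'(\pi^jn_0). \]
As $\pi^jn_0\in\NN_1$, we have $(1-\psi)n\in\NN_1$. Let $x\in\HH$ be congruent to $n$. Then $c_j(x)$ is a polynomial in $\su$, defined over $R_p$, with constant term $j!\,d_0$. Modulo $p$, the projector $\se(\Phi)$ is independent of $\su$ and fixes $d_0$. So $\se(\Phi)c_j(x)$ is non-zero over $F$. The element $1-p^j/\sa$ is also non-zero in $F$. Now \eqref{eq:units} and \eqref{eq:riemann} give (c).
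\end{proof}

Let $C_p$ be the perfect complex over $B[[\Gamma]]$ computing local Iwasawa cohomology. Away from the support of $H^2(C_p)$ it is isomorphic to $\HH[-1]$. So, over any algebra $\mathcal A$ with $H^2(C_p)\otimes\mathcal A=0$, a functional $\HH\to\mathcal A$ defines a morphism $C_p\otimes\mathcal A\to\mathcal A[-1]$. By local duality this applies to $y_\eta$ over $B[\chi][1/p]$ if $m\ge1$. If $m=0$, it applies after also inverting $\sP(p^{-1-q})$. In both cases the resulting functional is surjective at every closed point, since $\exp^*$ is.

\section{Lemma--Eisenstein classes at Taylor--Wiles level}\label{sect:LE}

\subsection{Choices of the local data}\label{sect:data}
We fix the following data, as in \cite[\S8.4]{LSZ}:
\begin{itemize}
\item a finite set of primes $S\not\ni p$, and a sufficiently small level $K=K_S\times\prod_{\ell\notin S}G(\ZZ_\ell)$;
\item a non-zero vector $v\in\Pi_f^K$, defined over $L$, and an integer $0\le r\le b$;
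\item an $\cO$-valued Schwartz function $\underline\phi_S$ and a subgroup $W_S$ fixing it;
\item integers $c_1,c_2>1$ satisfying the conditions of \cite[\S8.4.6]{LSZ}.
\end{itemize}
We assume that $\underline\phi_S$ is an eigenvector for the scalars $\ZZ_S^\times\times\ZZ_S^\times$. Any Schwartz function is a linear combination of such eigenvectors. We take $T$ to be the image of $H^3_{\text{\'et}}(Y_G(K)_{\overline\QQ},\mathscr D^{a,b}_\cO(3))$ under $v$. From now on $M$ is square-free and prime to $pc_1c_2$ and to $S$.

A \emph{Taylor--Wiles set of depth $n$} is a finite set $Q$ of primes $\ell$, prime to $Mpc_1c_2$ and to $S$, with two properties. Each $\ell$ splits completely in $\QQ(\zeta_{p^n},p^{1/p^n})$, and $\bar\rho(\sigma_\ell)$ is an element of $\Sp_4(k_0)$ with four distinct eigenvalues in $k$. Note that $1$ is then not an eigenvalue.

For $\ell\in Q$, let $\Theta_\ell$ be the group of $\FF_\ell$-points of the diagonal torus of $G/Z_G$, modulo $p^n$-th powers. Let $K_Q\subset K$ be obtained by replacing $G(\ZZ_\ell)$ with the kernel of the map from the Iwahori subgroup to $\Theta_\ell$. Put $\Theta_Q=\prod_\ell\Theta_\ell$.

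Let $\fm$ be the maximal ideal defined by $\bar\rho$ in the Hecke algebra away from $S\cup Q\cup\{p\}$. Let $\cH_Q$ be the largest quotient of $H^3_{\text{\'et}}(Y_G(K_Q)_{\overline\QQ},\mathscr D^{a,b}_\cO(3))_\fm$ on which the centre of $G$ acts as it does on the $\Pi$-component. Let $\TT_Q$ be the image of the Hecke algebra in its endomorphisms.

\begin{proposition}\label{prop:coh}
The $\fm$-localised cohomology of $Y_G(K_Q)_{\overline\QQ}$ with coefficients in $\mathscr D^{a,b}_\cO/\varpi$ vanishes outside degree $3$. The module $\cH_Q$ is free over $\cO[\Theta_Q]$, and its coinvariants are the corresponding module of Iwahori level at $Q$. The ring $\TT_Q$ is reduced, and $\cH_Q=\rho_Q\otimes_{\TT_Q}N_Q$ for a $\TT_Q$-module $N_Q$ and a lifting $\rho_Q:G_\QQ\to\GSp_4(\TT_Q)$ of $\bar\rho$, crystalline at $p$.
\end{proposition}

\begin{proof}
There is a good prime $\ell\equiv1\bmod p$ at which $\bar\rho(\sigma_\ell)$ has distinct eigenvalues. So $\fm$ is generic in the sense of Yang--Zhu. Their theorem \cite{YZ} says that the localised mod $p$ cohomology vanishes in degrees $<3$, and that the compactly supported cohomology vanishes in degrees $>3$. It extends to our coefficients by the Hochschild--Serre spectral sequence for a deeper level at $p$. The eigensystems of the Borel--Serre boundary correspond to sums of Galois representations of dimension at most two. So the boundary does not contribute at $\fm$, and the first assertion follows.

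The group $G(\QQ)$ has no element of order $p$. Hence the product of $\Theta_Q$ with the $p$-part of the finite group through which the centre acts operates freely on $Y_G(K_Q)$. The localised cohomology complex is perfect over the group ring of this product, and its reduction lies in one degree. This gives the second assertion.

Only non-endoscopic cuspidal representations contribute to $\cH_Q$, since $\bar\rho$ is irreducible. By \cite[Theorems 10.1.3 and 10.2.2]{LSZ} and Carayol's theorem, we obtain $\rho_Q$, and $\TT_Q[G_\QQ]$ acts on $\cH_Q[1/p]$ through its quotient $M_4(\TT_Q)$. The same is true of the torsion-free module $\cH_Q$, and Morita equivalence gives $N_Q$.
\end{proof}

\subsection{The classes and their relations}
At $\ell\in Q$ we use the Schwartz function and the group $W_\ell$ that \cite[\S8.4.4]{LSZ} uses at a prime dividing $M$. We take the Hecke element $\ch(K')-\ch(\eta_{\ell,1}K')$, where $K'=K_{G_\ell}(\ell,\ell)$. The group $W_\ell=K_{H_\ell}(\ell,\ell^2)$ lies in both $K'$ and $\eta_{\ell,1}K'\eta_{\ell,1}^{-1}$, so the constructions of \cite[\S\S8.4, 9.4, 9.5]{LSZ} apply unchanged. As $K'$ is contained in the component of $K_Q$ at $\ell$, we can push forward to level $K_Q$.

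Let $z_{q,m}$ be the resulting integral class ${}_{c_1,c_2}z^{[a,b,q,r]}_{\text{\'et},M,m,1}$. Let $\pr_*$ be the pushforward to level $G(\Zp)$, over $\QQ(\zeta_{Mp^m})$. For a polynomial $F(Z)$, the Hochschild--Serre spectral sequence and Proposition \ref{prop:coh} turn $M^{-1}\pr_*F(U'(p))z_{q,m}$ into a class
\[ s_{q,m}[F]\in H^1\big(\QQ(\zeta_{Mp^m}),\cH_Q(-q)\big), \]
unramified outside $MpSQ$. These cohomology groups are torsion-free, because $\bar T$ has no invariants over abelian fields.

For $\eta=\chi\kappa^q$, with $\chi$ of conductor $p^m$, put
\[ s(\eta)[F]=\begin{cases}\sum_\sigma\chi^{-1}(\sigma)\,\sigma\,s_{q,m}[F]&\text{if }m\ge1,\\ s_{q,0}[(1-p^{-1-q}Z)F]&\text{if }m=0,\end{cases}\qquad s(\eta)=s(\eta)[1]. \]
The sum is over $\Gal(\QQ(\zeta_{p^m})/\QQ)$.

\begin{definition}\label{def:LE}
Take $Q=\varnothing$. The class $z_M(\nu\chi\kappa^q)$ is the image under $v$ of $\sum_{\sigma\in\Delta_M}\nu^{-1}(\sigma)\,\sigma\,s(\chi\kappa^q)$.
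\end{definition}

In the next proposition $\sP(X)$ denotes the image of the polynomial of \S\ref{sect:local} under $R_p\to\TT_Q$ and $\su\mapsto\sigma_p^{-1}\in\Delta_M$. By \cite[Theorem 10.1.3(6)]{LSZ}, it is the Hecke polynomial at $p$ evaluated at $\sigma_p^{-1}X$.

\begin{proposition}\label{prop:relations}
Let $0\le q\le a$.
\begin{enumerate}[(a)]
\item We have $\cores s_{q,m+1}[F]=s_{q,m}[ZF]$ for $m\ge1$, and $\cores s_{q,1}[F]=s_{q,0}[(Z-p^q)F]$. Also $s_{q,m}[F]=0$ if $Z^4\sP(1/Z)$ divides $F$.
\item For $m\ge1$ we have $s_{q,m}[F]\equiv(-2)^qs_{0,m}[F]\otimes\zeta_{p^m}^{-q}\pmod{p^m}$.
\item The classes $s_{q,m}[F]$ are killed by $\exp^*$ at $p$.
\item Corestriction from tame level $\ell M$ to $M$ multiplies the classes by the Hecke polynomial at $\ell$, evaluated at $\ell^{-1-q}\sigma_\ell^{-1}$. The trace from $K_Q$ to $K$, followed by $v$, gives $\prod_{\ell\in Q}\ell P_\ell(\ell^{-1-q}\sigma_\ell^{-1})$ times the image under $v$ of the class with $Q=\varnothing$.
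\item There are roots of unity $\epsilon_1,\epsilon_2$, depending only on $\underline\phi_S$, such that
\[ \sum_{j\ge0}s(\eta)[Z^j]X^j=\frac{(1-\mu_1X)(1-\mu_2X)}{\sP(X)}\,s(\eta), \]
where $\mu_1=\epsilon_1p^{a+b-r+1}\sigma_p^{-1}$ and $\mu_2=\epsilon_2p^{a+r+1}\sigma_p^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Except for (b), each assertion can be checked after inverting $p$ and projecting to an automorphic representation $\Pi'$ and a character $\nu$ of $\Delta_M$.

The norm relations in (a) are \cite[Theorem 8.4.3]{LSZ}, adjusted by the factor $p^{mq}$ of \cite[Proposition 8.4.6]{LSZ}. By \cite[\S5.4]{LSZ}, the operator $U'(p)$ on $Y_G(M,p^m,p)$ is $\sigma_p^{-1}$ times the operator on $Y_{G,1}(p)$. The map $\pr_*U'(p)^j$ is therefore adjoint to $\sigma_p^{-j}U^j$ on spherical vectors. The last claim of (a) now follows from \cite[Proposition 3.5.5]{LSZ}.

For $F=1$, part (b) follows from \cite[Corollary 9.4.3 and Proposition 9.5.1]{LSZ}, which do not use ordinarity. The general case follows by (a). Part (c) holds because the classes lie in $H^1_{\rm g}$ at $p$, as in the proof of \cite[Proposition 10.5.5]{LSZ}. The first half of (d) is the local argument at $\ell$ in the proof of \cite[Proposition 10.5.2]{LSZ}, which is independent of the data at $p$. For the second half, note that our class at level $K'$ pushes forward to the class used there at level $K_{G_\ell}(\ell,1)$.

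For (e), let $\sigma$ be the component at $p$ of the twist of $\Pi'$ by $\nu$, normalised so that $U$ is adjoint to $p^{-q}U'(p)$. Fix the data away from $p$, and twist further by $\chi$. The Lemma--Eisenstein map then gives an $H(\Qp)$-invariant pairing between Schwartz functions on $(\Qp^2\setminus0)^2$ and this twist of $\sigma$, with values in Galois cohomology. For a fixed vector of $\sigma$, the pairing is a distribution on $(\Qp^2\setminus0)^2$ which is invariant under an open subgroup of $H(\Qp)$. So it is a multiple of Haar measure near $((0,1),(0,1))$. Let $\ff$ be this multiple, regarded as a functional on $\sigma$.

The stabiliser of that point is generated by $N_H(\Qp)$ and the $t(x)$. Computing Jacobians, we see that $\ff$ is $N_H(\Qp)$-invariant and that $\ff(t(x)\,\cdot)=|x|^2\theta(x)\ff$, with $\theta$ of conductor $p^m$ and $\theta(p)=1$. By the construction of the classes, $s(\eta)[Z^j]$ corresponds to $p^{qj}\ff^\circ(U^jv_0)$, up to a factor independent of $j$. Averaging $\ff$ over $A(\Zp)$ does not change these values, so we may assume that it is $A(\Zp)$-invariant.

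It remains to find the action of $\diag(1,p,1,p)$ and $\diag(p,1,p,1)$. Each acts on $\ff$ as the inverse of the scalar $p\in\Qp^\times$ acting on one of the two Schwartz functions. On an Eisenstein class of weight $j$, this inverse acts as $p^j$ times the scalar $p\in\prod_{\ell\ne p}\ZZ_\ell^\times$. At $S$ the latter gives a root of unity. At $\ell\mid MQ$ it has the same effect on the Schwartz function as one of the two diagonal matrices, now regarded as an element of $H(\ZZ_\ell)$. This matrix commutes with $\eta_{\ell,1}$. For $\ell\in Q$ it lies in $K_Q$, since $p$ is a $p^n$-th power modulo $\ell$. For $\ell\mid M$ these matrices together contribute $\nu(\sigma_p)^{-1}$.

The weights of the two Eisenstein classes are $a+b-q-r$ and $a-q+r$. So $\ff$ transforms under $A(\Qp)$ by an unramified character $\lambda$ with $\{p^{q+1}\lambda_i(p)\}=\{\nu(\mu_i)\}$. Now apply Lemma \ref{lem:bessel}.
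\end{proof}

\section{Patching}\label{sect:patch}

We fix $M$, and let $\Sigma$ be the set of primes dividing $MpS$. We also fix a non-principal ultrafilter on the positive integers. The words ``limit'' and ``almost all $n$'' refer to this ultrafilter.

\subsection{Taylor--Wiles primes}

\begin{proposition}\label{prop:TW}
There are Taylor--Wiles sets $Q_n$ of depth $n$ and of constant size, split in $\QQ(\zeta_M)$, a reduced complete local Noetherian $R_p$-algebra $R$, and a finite faithful Cohen--Macaulay $R$-module $N$, with the following properties.
\begin{enumerate}[(a)]
\item The pair $(\varpi,\st_0)$ is an $N$-regular sequence.
\item Let $\TT_n$ and $N_n$ be $\TT_{Q_n}$ and $N_{Q_n}$ with framing variables adjoined. For each open ideal $\fa\subset R$ and almost all $n$, there are an $R_p$-algebra map $\TT_n\to R/\fa$ and a semilinear map $N_n\to N/\fa N$. These are compatible as $\fa$ varies.
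\item The maps given by the trace to level $K$ and by $v$ converge to maps $R\to\cO$ and $N\to\cO$.
\end{enumerate}
\end{proposition}

\begin{proof}
This is the Taylor--Wiles--Kisin method. See \cite{GT} and \cite[\S7]{BCGP} for $\GSp_4$, and \cite{LLL} for \'etale cohomology. We recall the inputs.

Let $\mathfrak{sp}_4$ denote the adjoint representation. It is absolutely irreducible under $\Sp_4(k_0)$, and $H^1(\Sp_4(k_0),\mathfrak{sp}_4)=0$ by \cite{GHTT}, since $p\ge11$. So a non-zero class in $H^1(\QQ,\mathfrak{sp}_4(1))$ restricts to a homomorphism on $G_{\QQ^{\rm sol}(\bar\rho)}$ whose image spans $\mathfrak{sp}_4$. It is therefore detected by an element of $G_{\QQ^{\rm sol}}$ whose image under $\bar\rho$ is regular semisimple with eigenvalues in $\FF_p$. Chebotarev's theorem gives sets $Q_n$ as required, of a fixed size $t$, which kill the dual Selmer group.

For $\ell\in S$ let $R_\ell$ be the reduced $\cO$-flat quotient of the lifting ring with fixed multiplier. It is equidimensional of dimension $11$ \cite{BG}. We frame at $S\cup\{p\}$. As $\rho$ is odd, the Greenberg--Wiles formula shows that $\TT_n$ is a quotient of
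\[ R_\infty=\Big(R_p\,\widehat\otimes\,\widehat{\bigotimes}_{\ell\in S}R_\ell\Big)[[x_1,\dots,x_{2t+|S|-4}]]. \]
This ring is reduced, flat over $R_p$, and of dimension $11(|S|+1)+2t$. The power series ring $S_\infty$ over $\cO$ in the $11(|S|+1)-1$ framing variables and the $2t$ diamond variables has the same dimension.

We use local-global compatibility at $Q_n$ \cite{Mok}. It shows that the representations of Iwahori level occurring at $\fm$ are unramified at $Q_n$. So, by Proposition \ref{prop:coh}, $N_{Q_n}$ is free over $\cO[\Theta_{Q_n}]$, of rank independent of $n$. It also shows that $N_{Q_n}$ is a direct sum, over the $8^t$ orderings of the Frobenius eigenvalues, of modules on which $\Theta_{Q_n}$ acts through the deformation ring. Hence the limit $N$ of the $N_n$ is finite free over $S_\infty$, and it is a maximal Cohen--Macaulay $R_\infty$-module.

Let $R$ be the image of $R_\infty$ in $\operatorname{End}(N)$. It is the quotient by an intersection of minimal primes, so it is reduced. Part (b) holds by construction. By Lemma \ref{lem:trace} and flatness, $R_\infty/(\varpi,\st_0)$ has codimension two, which gives (a). The trace $N_{Q_n}\to N_\varnothing$ is surjective, because the Iwahori subgroups have index prime to $p$. So the point defined by $\Pi$ lies in the support of $N$, and this gives (c).
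\end{proof}

\subsection{Abelian primes}\label{sect:abelian}
Let $\bar T_1$ be a twist of $\bar T$ by a character of $\Delta_M\times\Gamma$ with values in $\bar k^\times$. There are finitely many of these, and we work over a finite field $k_1$ containing the values of all the characters. Put $\bar T_2=\bar T_1^*(1)$ and $\mathscr H_i=H^1(G_\Sigma,\bar T_i)$. We represent each class by its unique cocycle vanishing at $\tau$.

Let $\mathscr Z\subseteq\mathscr H_1\otimes\mathscr H_2$ be the kernel of the cup product to $H^2(G_\Sigma,k_1(1))$. For each element $\sum x_j\otimes y_j$ of $\mathscr Z$, choose a cochain $\epsilon$ with $d\epsilon=\sum x_j\cup y_j$. We make this choice linearly. Let $F/\QQ$ be a finite Galois extension, containing $\QQ(\bar\rho,\zeta_{Mp})$, through which all these cocycles and cochains factor, for all the twists $\bar T_1$.

Put $E=\QQ(\bar\rho,\zeta_{Mp^\infty})$. Choose pairs $(g_i,g_i')$ in $G_E\times G_E$, for $1\le i\le s$, representing all pairs in the image of $G_E$ in $\Gal(F/\QQ)$. For each $n$ choose distinct primes $\ell_{0,n},\dots,\ell_{s,n}$, prime to $c_1c_2$ and outside $\Sigma\cup Q_n$, as follows.
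\begin{itemize}
\item For $i\ge1$, the Frobenius at $\ell_{i,n}$ in $F(\zeta_{p^n},\ell^{1/p^n}:\ell\in\Sigma)$ is $\tau[g_i,g_i']$.
\item The prime $\ell_{0,n}$ splits in $\QQ(\zeta_{Mp^n})$, its Frobenius acts on $\bar T$ as $-1$, and no prime of $\Sigma$ is a $p$-th power modulo $\ell_{0,n}$.
\end{itemize}
The second choice is possible because the primes of $\Sigma$ are independent modulo $p$-th powers in $\QQ^{\rm ab}$, and because $\bar\rho(G_{\QQ^{\rm ab}})=\bar\rho(G_{\QQ^{\rm sol}})$. Let $A_n=\prod_i\ell_{i,n}$, and let $\xi_{i,n}:G_\QQ\to\ZZ/p^n$ be a surjective character of conductor $\ell_{i,n}$.

The element $\tau[g_i,g_i']$ fixes the Kummer extension above. So, for $i\ge1$, the character $\xi_{i,n}$ is trivial on the decomposition groups at $\Sigma$. In contrast, $\xi_{0,n}(\sigma_\ell)$ is a unit for every $\ell\in\Sigma$. The local cohomology of $\bar T_1$ and $\bar T_2$ vanishes in all degrees at the primes dividing $Q_nA_n$.

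\subsection{The patched complex}
Put
\[ \cR_0=R[\Delta_M][[Y]],\qquad\cR=\cR_0[[X_1,\dots,X_s]],\qquad\cN=N\otimes_R\cR. \]
Let $\fa$ be an open ideal of $\cR[[\Gamma]]$. For almost all $n$ we obtain a Galois representation over $\cR[[\Gamma]]/\fa$. It is the twist of $\rho_{Q_n}$ by the inverse of the product of the tautological character of $\Delta_M\times\Gamma$ with $(1+Y)^{\xi_{0,n}}\prod_i(1+X_i)^{\xi_{i,n}}$.

Form the cochain complexes of these representations, with ramification allowed at $\Sigma$, $Q_n$ and $A_n$. Take their ultraproduct over $n$, and then the inverse limit over $\fa$. This gives a complex $C$ over $\cR[[\Gamma]]$, whose formation commutes with reduction modulo open ideals. Its residual cohomology is $H^*(G_\Sigma,\bar T_1)$, which is finite and lies in degrees $1$ and $2$. So $C$ is represented by a complex $[P^1\xrightarrow dP^2]$ of finite projective modules, whose ranks differ by $2$.

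The local Galois groups are topologically finitely generated. So the local representations at $\ell\in\Sigma$ have limits, and these are defined over $\cR_0[[\Gamma]]$. Let $C_\ell$ be their cohomology complexes, and $C_{\loc}=\bigoplus_{\ell\in\Sigma}C_\ell$. We have a localisation map $C\to C_{\loc}\otimes\cR[[\Gamma]]$. At $p$ we obtain the base change of the complex of \S\ref{sect:local} along a map $B\to\cR_0$, for a suitable $f$. This map sends $\su$ to $\sigma_p^{-1}(1+Y)^e$, with $e\in\Zp^\times$.

The variable $Y$ twists each $\sigma_\ell$ by a unit power of $1+Y$. Hence $H^2(C_{\loc})$ becomes a finite group when we reduce modulo a maximal ideal of $R[\Delta_M][[\Gamma]]$. Using its Fitting ideal, we find an element
\begin{equation}\label{eq:h}
\mathsf h\in\cR_0[[\Gamma]]\quad\text{which kills }H^2(C_{\loc})\text{ and is non-zero modulo each such ideal.}
\end{equation}

The classes of \S\ref{sect:LE}, at levels $K_{Q_n}$ and $MA_n$, have limits. We denote these again by $s_{q,m}[F]$ and $s(\eta)[F]$. They are vectors killed by $d$ in the appropriate quotients of $P^1\otimes\cN[[\Gamma]]$, with scalars extended by $\chi$ in the second case. Parts (a), (b) and (e) of Proposition \ref{prop:relations} pass to the limit.

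Part (c) gives
\begin{equation}\label{eq:localcond}
y_\chi(s(\chi))=0\qquad\text{for $\chi$ ramified of finite order.}
\end{equation}
To see this, multiply $y_\chi$ by a power of $p$, so that it is a morphism of complexes over $B[\chi]$. For each $n$, its value on the class lies in a torsion-free module and vanishes at all points of characteristic zero. So this value is zero, and we may pass to the limit.

\subsection{Degeneracy in codimension two}
Let $\cO'$ be a complete discrete valuation ring, of either characteristic, with finite residue field $k'$ and fraction field $L'$. Suppose we are given a continuous map $\cR_0[[\Gamma]]\to\cO'$. Write $H^i_{\loc}=H^i(C_{\loc}\otimes L')$ and $\mathcal A=\cO'[[X_1,\dots,X_s]]\otimes L'$.

\begin{proposition}\label{prop:generic}
Let $\cQ$ be a quotient of $H^1_{\loc}$ with $\dim\cQ\le1+\dim H^2_{\loc}$. Let $C_\cQ$ be the mapping fibre of
\[ C\otimes\mathcal A\longrightarrow\big(\cQ[-1]\oplus H^2_{\loc}[-2]\big)\otimes\mathcal A. \]
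Then $H^3(C_\cQ)=0$, and the support of $H^2(C_\cQ)$ has codimension at least two in $\Spec\mathcal A$.
\end{proposition}

\begin{proof}
Over $\cO'$ the complex $C_{\loc}$ is the direct sum of its cohomology groups. Define a local condition by taking all of $H^0$, the kernel of the map from $H^1$ to $\cQ$, and nothing in degree $2$. The resulting Selmer complex over $\cO'[[X_1,\dots,X_s]]$ is a model of $C_\cQ$.

Its residual local condition consists of all of $H^0$ and a subspace of $H^1$. Let $\Sel_1\subseteq\mathscr H_1\otimes k'$ be the corresponding Selmer group, and let $\Sel_2\subseteq\mathscr H_2\otimes k'$ be the dual Selmer group. Here we enlarge $k'$ to contain $k_1$. By global duality \cite[\S6.3]{Nek}, the residual cohomology is $\Sel_1$ in degree $1$, $\Sel_2^*$ in degree $2$, and zero elsewhere. The Euler characteristic formula gives
\begin{equation}\label{eq:euler}
\dim\Sel_1-\dim\Sel_2=2-\dim\cQ+\dim H^2_{\loc}\ge1.
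\end{equation}
So the complex is represented by a single matrix. Modulo the uniformiser of $\cO'$, the linear term of this matrix is $\sum X_ib_i$, where $b_i$ is the Bockstein pairing $\Sel_1\times\Sel_2\to k'$ of the character $\xi=\xi_{i,n}\bmod p$, for almost all $n$.

We compute $b_i(x,y)$, writing $\ell=\ell_{i,n}$. The cup product $x\cup y$ is locally trivial, and $\ZZ[1/\Sigma]$ has trivial class group, so $x\otimes y\in\mathscr Z\otimes k'$. Let $\epsilon$ be the corresponding cochain. The character $\xi$ vanishes on the decomposition groups at $\Sigma$. The cocycles $x$ and $y$ vanish at $\tau[g_i,g_i']$, and hence on a decomposition group at $\ell$. Thus $\xi\cup x\cup y$ is a cocycle with compact support, and $b_i(x,y)$ is its trace, up to sign.

This cocycle equals $-d(\xi\cup\epsilon)$. So its trace is, up to sign, the sum of the local invariants of $\xi\cup\epsilon$. Only $\ell$ contributes. There $\epsilon$ is an unramified homomorphism and $\xi$ is ramified. So $b_i(x,y)$ is a non-zero constant, independent of $x$ and $y$, times
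\[ \epsilon(\tau[g_i,g_i'])=\epsilon(\tau)-\Omega(g_i,g_i'),\qquad\Omega(g,g')=\langle x(g),y(g')\rangle-\langle x(g'),y(g)\rangle. \]
The equality follows from $\epsilon(g)+\epsilon(g')-\epsilon(gg')=\langle x(g),y(g')\rangle$ for $g,g'\in G_E$.

Now extend scalars to $\bar k$, and let $x$ and $y$ be non-zero. We claim that some $b_i(x,y)$ is non-zero. One of our pairs has trivial image, so it suffices to show that $\Omega$ is not identically zero on $G_E\times G_E$. The image of $\tau$ in $\Gal(E/\QQ)$ is central and acts as $-1$. Hence $x$ and $y$ have non-zero restrictions to $G_E$. The vectors $(x(g),y(g))$ therefore span a subrepresentation of $\bar T_1\oplus\bar T_2$ which surjects onto both irreducible summands. If it is the whole sum, the claim is clear. Otherwise it is the graph of an isomorphism $\iota$. The form $\langle\,\cdot\,,\iota\,\cdot\,\rangle$ is then non-degenerate and $\Sp_4(\FF_p)$-invariant, so it is alternating. In this case $\Omega(g,g')=2\langle x(g),\iota x(g')\rangle$, and the claim follows.

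By the claim, for each $y\ne0$ the map $(u_i)\mapsto\sum u_ib_i(\,\cdot\,,y)$ from $\bar k^s$ to $\Sel_1^*\otimes\bar k$ is surjective. Its kernel thus has codimension $\dim\Sel_1$. Let $[y]$ vary in $\mathbf P(\Sel_2)$. We find that the locus where $\sum u_ib_i$ fails to have rank $\dim\Sel_2$ has codimension at least $\dim\Sel_1-\dim\Sel_2+1$. This is at least $2$, by \eqref{eq:euler}.

The non-zero maximal minors of $\sum X_ib_i$ are initial forms of maximal minors of the reduced matrix. So the maximal minors generate an ideal of height at least two in $k'[[X_1,\dots,X_s]]$. The same is therefore true over $\cO'$.
\end{proof}

\section{Construction of the Euler system}\label{sect:construct}

\subsection{The generic points of the special fibre}
Let $\cR'$ be the $p$-adic completion of the semi-localisation of $\cR$ at the minimal primes over $\varpi$. Put $\cN'=\cN\otimes\cR'$. As $\cN$ is Cohen--Macaulay, the map $\cN/\varpi\to\cN'/\varpi$ is injective. So $\cN\subseteq\cN'$, and $\cN'/\cN$ is torsion-free and $p$-adically complete.

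By Proposition \ref{prop:TW}(a), $\st$ is a unit in $\cR'$. Hence $\cR'$ is a $B'$-algebra. In each residue field of $\cR'$, the element $\su$ is transcendental over the image of $R$. It follows that every $\cE(\eta)$ is a unit in $\cR'[1/p]$.

Write $\sum\beta_jX^j=(1-\mu_1X)(1-\mu_2X)/\sP(X)$ and $\se(Z)=\sum\se_jZ^j$, and put $\beta=\sum\se_j\beta_j$. We have $\beta_j\equiv\st^j\bmod p$. So $\beta\equiv1\bmod p$, and $\beta$ is a unit of $\cR'$.

\begin{proposition}\label{prop:stilde}
There is an element $\tilde s\in P^1\otimes\cN'[[\Gamma]]$, killed by $d$, such that
\[ \tilde s(\eta)=(-2)^{-q}\beta\,\cE(\eta)\,s(\eta) \]
for all $\eta=\chi\kappa^q$ with $0\le q\le a$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:relations}(a), for each $q$ the classes $(-2)^{-q}\sa^{-m}s_{q,m}[\se]$, for $m\ge1$, are compatible under corestriction. They define an element of $P^1\otimes\cN'[[\Gamma]]$. By part (b) of that proposition, the elements defined by different $q$ agree modulo $p^m$ at the $m$-th layer, for every $m$. So they are all equal, and we call this element $\tilde s$.

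Part (e) gives $s(\eta)[\se]=\beta s(\eta)$, which proves the formula when $m\ge1$. When $m=0$, part (a) gives
\[ \tilde s(\eta)=(-2)^{-q}(1-p^q/\sa)\,s_{q,0}[\se],\qquad s(\eta)[\se]=(1-\sa/p^{q+1})\,s_{q,0}[\se], \]
and the formula follows again.
\end{proof}

The element $\mathsf h$ of \eqref{eq:h} is a unit in $\cR'[[\Gamma]]$. So $\tilde y$ defines a morphism $C\otimes\cR'[[\Gamma]]\to\cR'[[\Gamma]][-1]$. We represent it by a linear form on $P^1$.

\begin{lemma}\label{lem:surj}
The map $(d,\tilde y):P^1\otimes\cR'[[\Gamma]]\to(P^2\otimes\cR'[[\Gamma]])\oplus\cR'[[\Gamma]]$ is surjective.
\end{lemma}

\begin{proof}
A maximal ideal of $\cR'[[\Gamma]]$ is given by a minimal prime $\mathfrak q$ over $\varpi$ in $\cR_0$ and a character $\Gamma\to\FF_p^\times$. Its residue field is the fraction field of $(\cR_0/\mathfrak q)[[X_1,\dots,X_s]]$. By Proposition \ref{prop:local}(c), the reduction of $\tilde y$ is a non-zero functional on the local cohomology, and it is defined over $(\cR_0/\mathfrak q)[1/\st]$.

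Choose a continuous map $\cR_0/\mathfrak q\to k'[[t]]$ under which $\st$, $\mathsf h$ and a value of $\tilde y$ remain non-zero. Apply Proposition \ref{prop:generic}, with $H^2_{\loc}=0$ and with $\cQ$ the line defined by $\tilde y$. It shows that $(d,\tilde y)$ is generically surjective over $k'[[t,X_1,\dots,X_s]]$. So it is surjective over the residue field in question, and we conclude by Nakayama's lemma.
\end{proof}

Thus $\mathcal K=\ker(d\otimes\cR'[[\Gamma]])$ is projective of rank two, its formation commutes with base change, and it contains an element $x$ with $\tilde y(x)=1$. By \eqref{eq:localcond}, Proposition \ref{prop:local}(b) and Proposition \ref{prop:stilde}, the element $\tilde y(\tilde s)\in\cN'[[\Gamma]]$ vanishes at all ramified characters of finite order. Hence it is zero. Put
\[ \bz'=\beta^{-1}\,x\wedge\tilde s\in\bigwedge\nolimits^2\mathcal K\otimes\cN'[[\Gamma]]. \]
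Then $\tilde y\ctr\bz'=\beta^{-1}\tilde s$. Specialising at $\eta$ and cancelling $\cE(\eta)$, we obtain
\begin{equation}\label{eq:interp}
s(\eta)=(-2)^q\,y_\eta\ctr\bz'(\eta)\qquad(\eta=\chi\kappa^q,\ 0\le q\le a).
\end{equation}
These equations determine $\bz'$, since contraction with $\tilde y$ is injective on $\bigwedge^2\mathcal K\otimes\cN'[[\Gamma]]$.

\subsection{Removing the poles}

\begin{proposition}\label{prop:regular}
The element $\bz'$ lies in $\bigwedge^2P^1\otimes\cN[[\Gamma]]$.
\end{proposition}

\begin{proof}
Let $\chi$ be a ramified character of finite order. Put $\cR_\chi=\cR[\chi][1/p]$, and define $\cN_\chi$ in the same way. We first show that $\bz'(\chi)\in\bigwedge^2P^1\otimes\cN_\chi$.

Let $J\subseteq\cR_\chi$ be the image of $\ker(d\otimes\cR_\chi)$ under $y_\chi$. For $x$ in this kernel, \eqref{eq:interp} gives
\[ y_\chi(x)\,\bz'(\chi)=x\wedge s(\chi)\in\bigwedge\nolimits^2P^1\otimes\cN_\chi. \]
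If $J$ has height at least two, then it contains an $\cN_\chi$-regular sequence of length two, or it is the unit ideal. In either case $\bz'(\chi)$ lies in $\bigwedge^2P^1\otimes\cN_\chi$. So we must bound the height of $J$.

Let $\mathcal B=\Spec R[\Delta_M][\chi][1/p]$, which is reduced. For $\ell\in\Sigma\setminus\{p\}$, the cohomology of the inertia group $I_\ell$ comes by base change from $\mathcal B$. It is locally free over a dense open set $\mathcal U\subseteq\mathcal B$. Above $\mathcal U$, let
\[ C_\ell^-=\big[H^1(I_\ell)\xrightarrow{\ \sigma_\ell-1\ }H^1(I_\ell)\big], \]
placed in degrees $1$ and $2$. At each closed point, the natural map $C_\ell\to C_\ell^-$ is surjective on $H^1$ and bijective on $H^2$, and the two cohomology groups of $C_\ell^-$ have equal dimension.

Let $C'$ be the mapping fibre of $y_\chi:C\otimes\cR_\chi\to\cR_\chi[-1]$. Above $\mathcal U$, let $C''$ be the mapping fibre of the map to $\cR_\chi[-1]\oplus\bigoplus_{\ell\ne p}C_\ell^-$. The long exact sequences show that $J$ is the unit ideal wherever $H^2(C')$ or $H^2(C'')$ vanishes.

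Consider the fibre of $\Spec\cR_\chi$ over a closed point of $\Spec\cR_0[\chi][1/p]$. There $H^2(C_p)=0$, and $y_\chi$ is non-zero. Proposition \ref{prop:generic} applies to $C''$ if the point lies above $\mathcal U$, and it applies to $C'$ if $\mathsf h$ is non-zero at the point. In both cases $H^2$ is the top cohomology group, so it commutes with base change. We conclude that, in both cases, $V(J)$ meets the fibre in codimension at least two.

Suppose that $\mathfrak p\supseteq J$ is a prime of height at most one. It cannot lie above $\mathcal U$, by what we have just proved and the equidimensionality of $\cR_\chi$. So it lies above a non-minimal prime of $\mathcal B$. By flatness it is the extension of that prime. Thus $V(J)$ contains everything above some closed point of $\mathcal B$. But by \eqref{eq:h} there is a closed point of $\Spec\cR_0[\chi][1/p]$ above this one at which $\mathsf h\ne0$. This is a contradiction, and so $J$ has height at least two.

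The image of $\bz'$ in $\bigwedge^2P^1\otimes(\cN'/\cN)[[\Gamma]]$ therefore vanishes at every ramified character of finite order. The module $\cN'/\cN$ is the $p$-adic completion of a free $\cO$-module. By Weierstrass preparation, applied to each coordinate, this image is zero.
\end{proof}

\subsection{Proof of Theorem A}
By Proposition \ref{prop:regular}, both sides of \eqref{eq:interp} are defined over $\cN[\chi][1/p]$. When $m=0$ we must also invert $\sP(p^{-1-q})$. This element is not a zero divisor, being a polynomial in $\su$ with constant term $1$. The localised module injects into $\cN'[\chi][1/p]$, so \eqref{eq:interp} holds in it.

Now set $Y=X_1=\dots=X_s=0$, and apply the maps of Proposition \ref{prop:TW}(c). The element $\sP(p^{-1-q})$ becomes $P_p(p^{-1-q}\sigma_p^{-1})$. This is invertible in $L[\Delta_M]$, because the reciprocal roots of $P_p$ have complex absolute value $p^{w/2}>p^{a+1}$. The complex $C$ becomes the complex computing $H^*_{\Iw}(\QQ(\zeta_{Mp^\infty}),T)$, because the local cohomology at the auxiliary primes vanishes. So $\bz'$ specialises to an element of $\bigcap^2H^1_{\Iw}(\QQ(\zeta_{Mp^\infty}),T)$.

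By Proposition \ref{prop:relations}(d), the $\nu$-component of $s(\chi\kappa^q)$ specialises to $\upsilon\,z_M(\nu\chi\kappa^q)$, where
\[ \upsilon=\lim_n\prod_{\ell\mid Q_nA_n}P_\ell(1). \]
Here we use that these primes split in $\QQ(\zeta_{Mp^n})$. The limit $\upsilon$ is a unit, since no $\bar\rho(\sigma_\ell)$ has the eigenvalue $1$. The vector $d_0$ specialises to $\omega\otimes\vartheta_M$, up to a unit of $\cO[\Delta_M]$. Rescaling by these two units and using Proposition \ref{prop:local}(a), we obtain an element $\bz_M$ satisfying (ii).

For each divisor $M'$ of $M$ we can carry out the same construction with $\Delta_{M'}$ in place of $\Delta_M$, keeping the set $\Sigma$ and all the auxiliary primes. The patched classes $s(\eta)$ satisfy the tame norm relations as $M'$ varies. Since \eqref{eq:interp} determines $\bz'$, the elements $\bz'$ satisfy them too. The rescalings are compatible in $M'$, and $H^1_{\Iw}$ does not change when $\Sigma$ is enlarged.

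Hence, for every $M$, there is a family $(\bz_{M'})_{M'\mid M}$ satisfying (i) and (ii). The set of such families is compact and non-empty. The inverse limit of these sets over $M$ is therefore non-empty, and this proves Theorem A.\qed

\subsection{The ordinary case}
Suppose that $\Pi$ is Siegel-ordinary at $p$, with unit root $\alpha$. Then $\sa=\alpha\sigma_p^{-1}$, and the construction of $\tilde y$ applies directly to $T$, with $d_0=\omega\otimes\vartheta_M$. It gives the Coleman map of the unramified quotient of $T$. The element $\beta$ becomes a unit of $\cO$.

\begin{corollary}\label{cor:ord}
Let $v_\alpha$ be the projection of $v$ to the $U(p)=\alpha$ eigenspace. The class ${}_{c_1,c_2}z^{[\Pi,r]}_{\Iw,M}$ of \cite[Theorem 10.5.4]{LSZ}, formed using $v_\alpha$, is equal to $\beta\,\tilde y\ctr\bz_M$.
\end{corollary}

\begin{proof}
At a character $\eta=\nu\chi$ with $\chi$ ramified of conductor $p^m$, both sides specialise to $\beta\,\nu(\sa)^{-m}z_M(\eta)$. For the first this is Proposition \ref{prop:relations}(e). For the second it is Theorem A(ii) and Proposition \ref{prop:local}(b). These specialisations determine an element of $P^1\otimes L$.
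\end{proof}

\section{Selmer groups}\label{sect:selmer}

\subsection{Bounds at non-ordinary primes}
In this section we assume, in addition to (H), that the image of $\rho$ contains a conjugate of $\Sp_4(\Zp)$. This also excludes only finitely many $p$ when $\Pi$ is neither an automorphic induction nor a symmetric cube lift \cite[Theorem 1.5]{KKW}. It implies the hypothesis $\operatorname{Hyp}(K_\infty,T)$ of \cite{Rub}.

Let $\Lambda$ be one of the local factors of $\Lambda_1$. Write $H^i$ for the corresponding factor of the Iwasawa cohomology of $T$, and $\bz$ for that of $\bz_1$. Let $H^2_0\subseteq H^2$ be the subgroup of everywhere locally trivial classes. For a character $\eta=\chi\kappa^q$ of $\Gamma$, with $q\in\ZZ$, put $V_\eta=V(\eta^{-1})$.

\begin{theorem}\label{thm:selmer}\
\begin{enumerate}[(a)]
\item If $\bz\ne0$, then $H^2$ is torsion, $H^1$ is free of rank two, and
\[ \chr_\Lambda(H^2_0)\ \Big|\ \chr_\Lambda\Big(\bigwedge\nolimits^2H^1\big/\Lambda\bz\Big). \]
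\item Let $0\le q\le a$. If $z_1(\eta)\ne0$, then it is a basis of $H^1_{\rm f}(\QQ,V_\eta)$, and $H^1_{\rm f}(\QQ,V_\eta^*(1))=0$.
\item Let $a+1\le q\le a+b+1$. If $\chi=1$, suppose that $P_p(p^{-1-q})\ne0$. If $(\bigwedge^2\exp^*)(\bz_1(\eta))\ne0$, then
\[ H^1_{\rm f}(\QQ,V_\eta)=H^1_{\rm f}(\QQ,V_\eta^*(1))=0. \]
\end{enumerate}
\end{theorem}

\begin{proof}
We first produce Euler systems of rank one. Each cohomology class has a unique representing cocycle which vanishes at $\tau$. Evaluate this cocycle at a fixed $g\in G_\QQ$, and apply a fixed linear form on $T$. This defines a functional on $H^1_{\Iw}(\QQ(\zeta_{Mp^\infty}),T)$, compatibly in $M$. It is natural in the coefficients, so it comes from a linear form on $P^1$. Contracting $(\bz_M)$ with any $\Lambda$-linear combination of these functionals gives an Euler system in the sense of \cite{Rub}.

Take a minimal complex $[P^1\to P^2]$ over $\Lambda$. The functionals above separate the points of the residual $H^1$, so they generate $\Hom(P^1,\Lambda)$. Thus $\phi\ctr\bz$ is the bottom class of an Euler system for every $\phi\in\Hom(P^1,\Lambda)$.

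If $\bz\ne0$, then some $\phi\ctr\bz$ is non-zero. By \cite[Theorem 2.3.2]{Rub} and Poitou--Tate duality, $H^2_0$ is torsion, and hence so is $H^2$. Then $H^1$ is reflexive of rank two over the regular two-dimensional ring $\Lambda$, so it is free. Let $f$ generate the characteristic ideal on the right of (a). At a prime of height one, $H^1$ is a direct summand of $P^1$. So we can choose $\phi$ such that $\phi\ctr\bz$ is locally $f$ times a primitive vector. The divisibility at this prime is then \cite[Theorem 2.3.3]{Rub}.

In (b) and (c) we have $\bz_1(\eta)\ne0$; for (b) this is Theorem A(ii). Twist one of our rank one systems by $\eta^{-1}$, as in \cite[Chapter 6]{Rub}. Then \cite[Theorem 2.2.3]{Rub} shows that the Selmer group of $V_\eta^*(1)$ with the strict condition at $p$ is zero.

Our hypotheses imply that $1$ is not an eigenvalue of $\varphi$ on $\mathbf D_{\rm cris}(V_\eta^*(1))$. So $H^0(\Qp,V_\eta^*(1))=0$, and $\exp^*$ identifies $H^1(\Qp,V_\eta)/H^1_{\rm f}$ with $\Fil^0\mathbf D_{\rm dR}(V_\eta)$. By global duality, the Selmer group $H^1_{\rm rel}$ of $V_\eta$ with no condition at $p$ has dimension two, and there is an exact sequence
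\[ 0\to H^1_{\rm f}(\QQ,V_\eta)\to H^1_{\rm rel}\xrightarrow{\ \exp^*\ }\Fil^0\mathbf D_{\rm dR}(V_\eta)\to H^1_{\rm f}(\QQ,V_\eta^*(1))^*\to0. \]
All contractions of $\bz_1(\eta)$ are specialisations of Iwasawa classes, so they are unramified outside $p$. Hence $\bz_1(\eta)\in\bigwedge^2H^1_{\rm rel}$.

In case (b) the third term has dimension one. Theorem A(ii) shows that $\exp^*$ is non-zero on $H^1_{\rm rel}$ and that $z_1(\eta)$ lies in its kernel. In case (c) the third term has dimension two, and $\exp^*$ is an isomorphism. Both assertions follow.
\end{proof}

The twists in (c) are the critical ones. The quantity $(\bigwedge^2\exp^*)(\bz_1(\eta))$ replaces the value of the motivic $p$-adic $L$-function of \cite[\S11.3]{LSZ}, whose definition requires Borel ordinarity. We expect it to be a multiple of the critical value of the spin $L$-function, but we do not prove this.

\end{document}
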